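\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bB}{\mathcal{B}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\jJ}{\mathcal{J}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb{C}}
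\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dR}{\mathbf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}

\title[Critical charts]{Critical charts for complexes on Calabi-Yau
3-folds and their relative dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toda showed that, near a semi-Schur object $E$, the moduli stack of
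complexes on a projective Calabi-Yau 3-fold has a smooth chart
$[\{df=0\}/G]$ of relative dimension $\dim\Aut(E)-\dim G$, where
$G\subset\Aut(E)$ is maximal reductive. We construct such a chart at
every object of the derived category, with no condition on negative
Ext groups. We then show that Toda's relative dimension is optimal up
to one on every Calabi-Yau 3-fold. For all large $n$ there is an
object for which it equals $n^2$, while every equivariant algebraic
chart by a critical locus in a smooth stack has relative dimension at
least $n^2-1$. The same lower bound holds at suitable vector bundles.
We also show that the stack of semi-Schur objects is never locally a
quotient stack.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Critical charts for arbitrary complexes}
Throughout, $X$ is a connected smooth projective 3-fold over $\CC$
with $K_X=0$ and $H^1(\oO_X)=0$. Let $\oM$ be the higher algebraic
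stack of all objects of $D^b\Coh(X)$~\cite{TV}. Its open substack
$\mM$ of \textit{semi-Schur} objects, those with $\Ext^{<0}(E,E)=0$,
is an algebraic stack in the usual sense~\cite{Lie}.

The wall-crossing formula for Donaldson-Thomas invariants rests on a
local description of these stacks. Let $[E]\in\mM$, and let
$G\subset\Aut(E)$ be a maximal reductive subgroup.
Toda~\cite[Theorems~1.1 and~2.3]{Tod} deduced from~\cite{BBBJ}
and~\cite{AHR} that there is a smooth morphism
$[\{df=0\}/G]\to\mM$ through $[E]$, of relative dimension
\begin{align}\label{reldim}
\dim\Aut(E)-\dim G,
\end{align}
where $f$ is an invariant function on an \'etale neighborhood of the
origin in $\Ext^1(E,E)$. This is the foundation of his higher rank
DT/PT correspondence. In this article we remove the hypothesis of this
theorem and determine how far (\ref{reldim}) can be lowered in general.

\begin{thm}\label{thm:all}
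Let $E\in D^b\Coh(X)$ be any object and $G\subset\Aut(E)$ a maximal
reductive subgroup. There exist a smooth affine $G$-variety $U$ with a
fixed point $p$, an equivariant \'etale morphism
$u\colon(U,p)\to(\Ext^1(E,E),0)$, an invariant regular function $f$ on
$U$ with $f(p)=df|_p=0$, and a smooth morphism
\begin{align*}
\Phi\colon([\{df=0\}/G],p)\to(\oM,[E])
\end{align*}
of relative dimension $\sum_{i\le0}(-1)^i\ext^i(E,E)-\dim G$. At $p$,
it induces the inclusion $G\subset\Aut(E)$ and an isomorphism of
tangent spaces.
\end{thm}

As a consequence, the Behrend function identities, obtained
in~\cite[Theorem~2.6]{Tod} for two objects in the heart of a bounded
t-structure, hold for any two objects (Corollary~\ref{cor:Beh}).

\subsection{Optimality of the relative dimension}
One would like $\mM$ to be locally \textit{isomorphic} to a critical
locus, that is, to have charts of relative dimension zero. We allow a
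much wider class of charts than in Theorem~\ref{thm:all}.

\begin{defi}\label{def:chart}
A \emph{chart} at $[E]\in\mM$ is a smooth representable morphism of
algebraic stacks $\Phi\colon(\nN,y)\to(\mM,[E])$ such that $\Aut(y)$
contains a maximal reductive subgroup $G$ of $\Aut(E)$. It is
\emph{minimal} if $T_y\nN\to\Ext^1(E,E)$ is bijective. It is
\emph{critical} if $\nN$ is isomorphic to $\{df=0\}$ for a regular
function $f$ on some smooth algebraic stack $\uU$.
\end{defi}

The stack $\uU$ need not be a quotient stack, its dimension is
arbitrary, and no compatibility with derived or $d$-critical structures
is required. As $\Aut(E)$ is connected, every representable \'etale
neighborhood of $[E]$ is a chart. For $[E]\in\mM$,
Theorem~\ref{thm:all} provides a minimal critical chart
(Remark~\ref{rmk:rep}).

\begin{thm}\label{thm:sharp}
The following hold for every $X$.
\begin{enumerate}
\item There is a semi-Schur object $R$ such that the number
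\emph{(\ref{reldim})} equals $n^2$ for $E=R^{\oplus n}$, and such that
for $n\gg0$ every critical chart at $[E]$ has relative dimension at
least $n^2-1$. For these $n$, every minimal critical chart at $[E]$
has relative dimension exactly $n^2$.
\item There is a vector bundle $R$ such that, for $n\gg0$, every
critical chart at $[R^{\oplus n}]$ has relative dimension at least
$n^2-1$.
\end{enumerate}
\end{thm}

Thus in (1) the group $G$ in Toda's algebraic theorem cannot be
replaced by any larger subgroup of $\Aut(E)$. By (2), even the stack of
vector bundles on $X$ is not \'etale locally a critical locus. We do
not know whether a non-minimal chart can attain the value $n^2-1$
in~(1). Our lower bounds are proved for algebraic charts; we do not
discuss analytic ones.

The proof has two parts. First, we find a global obstruction in
$H^3(X\times X,\oO)$ which prevents a critical locus from containing
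certain families $F_p\oplus F_q\oplus\cdots$, $(p,q)\in X\times X$,
where the $F_p$ have the same Ext groups as the skyscraper sheaves.
Second, we show that after adding further summands, the whole of such a
family degenerates to a single object, so that every neighborhood of
that object sees the obstruction. Four indecomposable summands, with
just one morphism between them, suffice for this.

\subsection{Local quotient presentations}
Bussi~\cite[Theorem~4.3]{Bus} proved a precursor of Toda's theorem
assuming that $\mM$ is Zariski locally a quotient stack. Whether this
assumption holds is left open in~\cite[Section~1.1]{Tod}. The answer is
negative.

\begin{thm}\label{thm:quot}
For every $X$ there is a semi-Schur object $R$ with the following
property. Let $n\ge2$ and let $\nN\to\mM$ be a chart at
$[R^{\oplus n}]$ of relative dimension less than $n^2$. Then $\nN$ is
neither the quotient of an algebraic space by a linear algebraic group,
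nor a closed substack of a smooth algebraic stack. In particular this
applies to all Zariski neighborhoods and all representable \'etale
neighborhoods of $[R^{\oplus n}]$.
\end{thm}

\subsection{Related works}
Equivariant critical charts for sheaves are due to
Joyce-Song~\cite{JS}. For semistable sheaves, Toda~\cite{TodQ} later
expressed $f$ through a convergent potential on the Ext-quiver.
Park~\cite{Par} proved an \'etale local structure theorem for shifted
symplectic 1-stacks at points with reductive stabilizer, and a smooth
local one for higher stacks. The slice theorem of~\cite{AHR} concerns
1-stacks. We replace it by an explicit variety of complexes, and then
extract $f$ from the symplectic form of~\cite{PTVV} by the method
of~\cite{BBJ} and~\cite{Joy}. The possibility of \'etale neighborhoods
$[\mathrm{Spec}\,A/\GL_N]$ at non-reductive points is raised
in the introduction of~\cite{AHR}. Theorem~\ref{thm:quot} excludes
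representable ones for $\mM$.

Our trace obstruction is akin to the obstruction in $H^3$ to self-dual
resolutions in codimension three studied by
Eisenbud-Popescu-Walter~\cite{EPW}. Turning sheaves into vector bundles
by spherical twists is a device of~\cite[Section~8]{JS}. The proof of
Theorem~\ref{thm:quot} compares the actions of stabilizers on a vector
bundle at different points, in the spirit of Kresch's work on nodal
rational curves~\cite{Kre}.

\subsection{Conventions}
Algebraic spaces and algebraic 1-stacks are quasi-separated and locally
of finite type over $\CC$, and points are $\CC$-points. Pull-backs and
fibers of complexes are derived, and $\TT$ is the tangent complex. We
fix a very ample line bundle $\oO_X(1)$ such that
$H^0(\oO_X(1))^{\otimes2}\to H^0(\oO_X(2))$ is surjective. If
$E=\bigoplus_iE_i\otimes\CC^{m_i}$ with $E_i$ indecomposable and
pairwise non-isomorphic, then $\prod_i\GL_{m_i}$ is a maximal reductive
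subgroup of $\Aut(E)$, and every maximal reductive subgroup arises in
this way.

\section{Critical charts on the stack of all complexes}

\subsection{The derived moduli stack}
By~\cite{TV}, $\oM$ is the truncation of a locally geometric derived
stack $\fM$, locally of finite presentation, with
$\TT_{\fM}|_{[E]}=\dR\Hom(E,E)[1]$. By~\cite{PTVV}, $\fM$ has a
$(-1)$-shifted symplectic form $\omega$. In particular $\omega$ pairs
$\Ext^1(E,E)$ perfectly with $\Ext^2(E,E)$.

Let $(S,p)\to(\oM,[E])$ be a morphism from a scheme of finite type. It
is smooth near $p$ if it has the lifting property at $p$ for small
extensions of Artin local $\CC$-algebras, as one sees by passing to
smooth atlases. Suppose that it is smooth. The relative cotangent
complex of $S\to\oM$ has Tor-amplitude in degrees $\ge0$, and that of
$\oM\to\fM$ lies in degrees $\le-2$. Hence $H^1(\TT_{S/\fM}|_p)=0$, and
we have a surjection and an injection
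\begin{align}\label{obs}
T_pS\twoheadrightarrow\Ext^1(E,E),\qquad
H^1(\TT_S|_p)\hookrightarrow\Ext^2(E,E).
\end{align}
If the first map is bijective, the tangent sequence shows that
$S\to\oM$ has relative dimension $\sum_{i\le0}(-1)^i\ext^i(E,E)$.

\subsection{Equivariant slices}
An invariant open neighborhood of a fixed point $p$ of an affine
$G$-scheme contains one of the form $\{h\neq0\}$ with $h$ invariant,
because $G$ is reductive. By \textit{shrinking} we mean passing to such
a neighborhood.

\begin{prop}\label{prop:slice}
There exist $(U,p)$ and $u$ as in Theorem~\ref{thm:all}, an invariant
closed subscheme $p\in S\subset U$ with $T_pS=T_pU$, and a smooth
morphism $\Phi\colon([S/G],p)\to(\oM,[E])$ which induces the inclusion
$G\subset\Aut(E)$ and satisfies $d\Phi|_p=du|_p$.
\end{prop}

\begin{proof}
\textit{Step 1: a variety of complexes.}
Write $E=\bigoplus_iE_i\otimes\CC^{m_i}$ with $G=\prod_i\GL_{m_i}$, and
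represent the $E_i$ by complexes of vector bundles in degrees $[a,b]$.
We construct a resolution of $E$ by descending induction on $j\le b$.
Suppose that we have a complex $P^{>j}$ in degrees $(j,b]$ and a chain
map to $E$ whose cone $C_j$ has no cohomology in degrees $>j$. For
$n_j\gg0$ there is a direct sum $P^j$ of copies of $\oO_X(-n_j)$ which
surjects onto the sheaf of degree $j$ cocycles of $C_j$, and Serre
vanishing gives
\begin{align}\label{van}
\Ext^{j+1}(P^j,C_j)=0.
\end{align}
The surjection extends the complex and the chain map to degree $j$. We
do this for each $E_i$, with the same $n_j$, and take direct sums. Then
$G$ acts on the resolution. The resolution is exact in degrees $<a$ on
the fiber at each point of $X$. Let $(P,\delta_0)$ be its part in
degrees $[a-2,b]$.

Let $L$ be the finite dimensional space of degree one endomorphisms of
$P$. Let $Z\subset L$ be the locally closed subscheme of those $\delta$
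such that $\delta^2=0$ and $(P,\delta)$ is exact in degree $a-1$ on the
fiber at each point of $X$. The group $G$ acts on $Z$ and fixes
$p=\delta_0$. The exactness condition implies that
$\Cok(\delta^{a-1})$ is a vector bundle on $Z\times X$. Thus
\begin{align*}
\eE_\delta=\left(\Cok(\delta^{a-1})\to P^{a+1}\to\cdots\to P^b\right)
\end{align*}
is an equivariant complex of vector bundles, with
$\eE_{\delta_0}\cong E$ equivariantly. It defines $[Z/G]\to\oM$.

\textit{Step 2: $Z\to\oM$ is smooth at $p$.}
Let $A'\to A$ be a small extension with kernel $J$. Let $\delta\in Z(A)$
deform $\delta_0$, and let $E'$ be a perfect complex on $X_{A'}$ with
an isomorphism $\eE_\delta\cong E'_A$ in the derived category. Represent
$E'$ by the \v{C}ech resolution, for a finite affine cover of $X$, of a
complex of vector bundles in degrees $[a,b]$. The isomorphism is then
represented by a chain map, and we let $\phi\colon P_A\to E'_A$ be its
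composition with $P_A\to\eE_\delta$.

We lift $(\delta^j,\phi^j)$ to $A'$ by descending induction on $j$.
Given the lifts in degrees $>j$, consider the complex of flat
$A'$-modules
\begin{align*}
\Hom^{\bullet}\left(P^j_{A'},\Cone(P^{>j}_{A'}\to E')\right).
\end{align*}
Up to sign, $(\delta^j,\phi^j)$ is a degree $j$ cocycle in its reduction
to $A$. The obstruction to lifting this cocycle lies in
$\Ext^{j+1}(P^j,C_j)\otimes J$, which is zero by (\ref{van}). We obtain
$\delta'\in Z(A')$ and a chain map $\phi'$. Since $E'$ has no terms in
degrees $<a$, the map $\phi'$ factors through $\eE_{\delta'}$. The
resulting map $\eE_{\delta'}\to E'$ lifts the given isomorphism, so it
is a quasi-isomorphism.

\textit{Step 3: the slice.}
Let $K$ be the kernel of the Kodaira-Spencer map
$T_pZ\to\Ext^1(E,E)$. Choose an equivariant linear projection
$\lambda\colon L\to K$, and let $S\subset Z$ be defined by
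$\lambda(\delta-\delta_0)=0$. If $\delta\in S(A)$ in Step~2, then
$\lambda(\delta'-\delta_0)\in K\otimes J$. Subtracting this element from
$\delta'$ gives a point of $S(A')$. It does not change the isomorphism
class of the lifting of $\eE_\delta$, as its Kodaira-Spencer class is
zero. Hence $S\to\oM$ is smooth at $p$, and $T_pS\cong\Ext^1(E,E)$.

Taking differentials at $p$ maps the ideal of the closure of $S$ in $L$
onto $(L/T_pS)^\vee$. Choose an equivariant linear section, and let
$U\subset L$ be the zero scheme of its image. Then $U$ contains $S$ and
is smooth at $p$, with $T_pU=T_pS$. An equivariant projection
$L\to T_pS$, applied to $\delta-\delta_0$, gives $u$. All the
assertions hold after shrinking.
\end{proof}

\begin{rmk}\label{rmk:rep}
If $E$ is semi-Schur, then after shrinking $\Phi$ maps to $\mM$ and is
representable. Indeed, $\Phi$ is injective on Lie algebras of
stabilizers near $p$, by semicontinuity. The stabilizer of
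$\delta\in S$ is the group of units of its Lie algebra, the commutant
of $\delta$ in $\prod_i\End(\CC^{m_i})$, and the map on stabilizers is
the restriction of the map on Lie algebras.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:all}}
Take $S\subset U$ as in Proposition~\ref{prop:slice}. By shrinking we
may assume that $S$ is connected. Let $I\subset\fm\subset\oO(U)$ be the
ideals of $S$ and $p$, so that $I\subset\fm^2$. Let $\DR$ be the
Hodge-completed derived de Rham complex of $S$. The pull-back of
$\omega$ is a class $\omega_S\in H^1(F^2\DR)$. It is $G$-invariant,
since $S\to\fM$ factors through $[S/G]$. Consider the exact sequence
\begin{align}\label{DRseq}
H^0(\DR)\to H^0(\DR/F^2)\to H^1(F^2\DR)\to H^1(\DR).
\end{align}
We use two known facts. The complex $\DR$ computes
$H^\ast(S^{\mathrm{an}},\CC)$~\cite{Har}, \cite{Bha}, and its map to the
de Rham complex $\Omega_S^\bullet$ of K\"ahler differentials is
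injective on cohomology~\cite{BH}, \cite[Section~5]{Bha}. So the first
term of (\ref{DRseq}) is $\CC$. The last arrow is zero, because
$F^2\DR$ maps to $\Omega_S^{\ge2}$, which has no $H^1$
(cf.~\cite[Section~5]{BBJ}). Moreover
\begin{align*}
H^0(\DR/F^2)=\Ker\left(d\colon\oO(U)/I^2\to\Omega_U/I\Omega_U\right).
\end{align*}
Therefore $\omega_S$ comes from a unique element $s$ of this kernel
with $s(p)=0$. By uniqueness $s$ is invariant, and as $G$ is reductive
it lifts to an invariant $f\in\oO(U)$. We have $df\in I\Omega_U$.

It remains to show that the partial derivatives of $f$ generate $I$
near $p$. Choose generators $g_j$ of $I$ and write
$df=\sum_jg_j\beta_j$ with $\beta_j\in\Omega_U$. Resolve $\oO(S)$ by a
semi-free dg-algebra over $\oO(U)$ with generators in negative degrees,
those of degree $-1$ being elements $y_j$ with differential $g_j$. Up
to signs, $s$ is represented by the cocycle $(f,\sum_jy_j\beta_j)$, and
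the 2-form underlying $\omega_S$ by $d(\sum_jy_j\beta_j)$. The value of
the latter at $p$ is $\sum_jdy_j\wedge\beta_j|_p$. Since
$H^1(\TT_S|_p)=(I/\fm I)^\vee$, this is the pairing
\begin{align*}
T_pU\times(I/\fm I)^\vee\to\CC,\qquad(v,\alpha)\mapsto\pm\alpha(\partial_vf).
\end{align*}
It is also the pull-back of a perfect pairing under the maps
(\ref{obs}). So no non-zero $\alpha$ kills all the $\partial_vf$, and
these span $I/\fm I$. By Nakayama's lemma, $S=\{df=0\}$ after
shrinking. The relative dimension was computed after (\ref{obs}). \qed

\subsection{Behrend function identities}
Behrend's function~\cite{Beh} changes by the sign $(-1)^d$ under a
smooth pull-back of relative dimension $d$. This rule defines a function
$\nu$ on $\oM$. For $\xi\in\Ext^1(E_2,E_1)$, let $E_\xi$ be the middle
term of the corresponding triangle $E_1\to E_\xi\to E_2$. We write $e$
for the topological Euler number.

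\begin{cor}\label{cor:Beh}
For all $E_1,E_2\in D^b\Coh(X)$ we have
\begin{align*}
&\nu(E_1\oplus E_2)=(-1)^{\chi(E_1,E_2)}\nu(E_1)\nu(E_2),\\
&\int_{\PP(\Ext^1(E_2,E_1))}\nu(E_\xi)\,de
-\int_{\PP(\Ext^1(E_1,E_2))}\nu(E_\xi)\,de\\
&\qquad=(\ext^1(E_2,E_1)-\ext^1(E_1,E_2))\,\nu(E_1\oplus E_2).
\end{align*}
\end{cor}

\begin{proof}
We adapt the argument of~\cite[Section~10]{JS}. Carry out the above
construction for $E=E_1\oplus E_2$ compatibly with the decomposition,
so that $P=P_1\oplus P_2$. Let $\CC^\ast\subset G$ scale $E_1$. Then
$V=\Ext^1(E,E)$ is the sum of the spaces $V_0$, $V_+=\Ext^1(E_2,E_1)$
and $V_-$ of weights $0,1,-1$. By Luna's fundamental lemma, $u$
identifies a $\CC^\ast$-saturated analytic neighborhood of $p$ with one
of $0\in V$.

The ideal $I\subset\fm^2$ is generated by the partial derivatives of
$f$, which have weights $0,\pm1$. So it vanishes on $V_\pm$. The point
$\xi\in V_+$ is of the form $\delta_0+\widetilde\xi$, where
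$\widetilde\xi\colon P_2\to P_1[1]$ has Kodaira-Spencer class $\xi$.
Hence it maps to $[E_\xi]$, and likewise for $V_-$. Let $e_f(v)$ be the
Euler number of the Milnor fiber of $f$ at $v$. By~\cite{Beh}, on $S$ we
have
\begin{align}\label{nu}
\Phi^\ast\nu=(-1)^{\sum_{i\le1}\ext^i(E,E)}(1-e_f).
\end{align}

Put $f_0=f|_{V_0}$. The circle action on the Milnor fiber gives
$e_f(0)=e_{f_0}(0)$. The critical locus of $f_0$ is the fixed scheme
$S^{\CC^\ast}$. This is a linear slice, as in Step~3 above, of the
product of the schemes $Z$ for $E_1$ and $E_2$. So it is smooth over
$\oM\times\oM$ at $p$, with tangent space $V_0$, and the analogue of
(\ref{nu}) for $f_0$ computes $\nu(E_1)\nu(E_2)$. By Serre duality the
two signs differ by $(-1)^{\chi(E_1,E_2)}$. This proves the first
identity.

The two quotients $\{v_\pm\neq0\}/\CC^\ast$ are smooth, and proper over
$V/\!\!/\CC^\ast$. Both are isomorphic to it away from $V_0$, and their
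fibers over $V_0$ are $\PP(V_\pm)$. So the push-forwards of the constant
function $1$ differ by $(\dim V_+-\dim V_-)1_{V_0}$. Nearby cycles
commute with proper push-forward, whence
\begin{align*}
\int_{\PP(V_+)}e_f\,de-\int_{\PP(V_-)}e_f\,de
=(\dim V_+-\dim V_-)\,e_{f_0}(0).
\end{align*}
With (\ref{nu}) this gives the second identity.
\end{proof}

\section{An obstruction to critical charts}

\subsection{Stabilizers in a chart}\label{subsec:stab}
Let $\Phi\colon\nN\to\mM$ be smooth and representable. For a point $z$
over $[E]$, let $\tau_z$ be the relative tangent space, whose dimension
is the relative dimension of $\Phi$. There is an exact sequence of
$\Aut(z)$-modules
\begin{align}\label{five}
0\to\Lie\Aut(z)\to\Hom(E,E)\to\tau_z\to T_z\nN\to\Ext^1(E,E)\to0.
\end{align}

Suppose that a connected reductive group $\Gamma$ acts by automorphisms
on a family of semi-Schur objects over a scheme $Y$. Then $\Gamma$ acts
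on the algebraic space $N=\nN\times_\mM Y$ over $Y$. As we are in
characteristic zero, the fixed locus $N^\Gamma$ is the zero scheme of
the vector fields given by $\Lie\Gamma$. Averaging infinitesimal lifts
shows that $N^\Gamma$ is smooth over $Y$, with relative tangent spaces
$\tau_z^\Gamma$. There is a morphism $N^\Gamma\times B\Gamma\to\nN$. In
particular, the fibers of a perfect complex on $\nN$ define a locally
constant function from $N^\Gamma$ to the representation ring of
$\Gamma$.

For a representation $V$ of $\SL_r$, $r\ge2$, the \textit{Dynkin index}
is defined by $\tr_V(\alpha\beta)=\ind(V)\tr(\alpha\beta)$ for
$\alpha,\beta\in\fsl_r$. It is non-negative, and it is positive unless
the action is trivial. We extend it to complexes by alternating sums.
We also set
\begin{align*}
\varepsilon(F,E)=\ext^1(F,E)+\ext^1(E,F)-\hom(F,E)-\hom(E,F).
\end{align*}

\begin{lem}\label{lem:index}
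Suppose that $\nN$ is a closed substack of a smooth algebraic stack
$\uU$. Let $z\in\nN$ lie over $E=(F\otimes\CC^r)\oplus F'$, and suppose
that $\Aut(z)$ contains the group $\SL_r$ acting on the first summand.
Then $\ind(\TT_\uU|_z)\ge\varepsilon(F,E)$.
\end{lem}

\begin{proof}
The complex $\TT_\uU|_z$ has cohomology in degrees $-1$ and $0$. The
first group is $\Lie\Aut(z)\subset\Hom(E,E)$. The second contains
$T_z\nN$, which surjects onto $\Ext^1(E,E)$. Since $\CC^r$ and its dual
have index $1$, and $\End(\CC^r)$ has index $2r$, we have
$\ind\Ext^i(E,E)=\ext^i(F,E)+\ext^i(E,F)$.
\end{proof}

Put $\fh=\TT_\uU[-1]$. The Atiyah class of $\TT_\uU$ (see~\cite{Kuh}) is
a morphism $\fh\to\dR\hH om(\TT_\uU,\TT_\uU)$. The trace form on the
target therefore induces
\begin{align}\label{kappa}
\kappa\colon\fh\to\fh^\vee.
\end{align}
Atiyah classes are compatible with pull-back, and on $B\!\SL_r$ the
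Atiyah class of a representation is its derivative, up to sign. So in
the situation of Lemma~\ref{lem:index}, the form $\kappa$ restricts on
$\fsl_r\subset H^0(\fh|_z)$ to $\ind(\TT_\uU|_z)$ times the standard
trace form.

\subsection{Traces along the diagonal}
In the rest of this section $Y=X\times X$, and $\Delta\subset Y$ is the
diagonal.

\begin{lem}\label{lem:trace}
If $\theta\colon\oO_\Delta\to\oO_\Delta[3]$ is non-zero on the fiber at
some point of $Y$, then $\tr(\theta)\in H^3(\oO_Y)$ is non-zero.
\end{lem}

\begin{proof}
The top cohomology sheaf of $\dR\hH om(\oO_\Delta,\oO_\Delta)$ is
$\eE xt^3(\oO_\Delta,\oO_\Delta)\cong\wedge^3T_X\cong\oO_\Delta$. The
image of $\theta$ in $H^0(\oO_\Delta)=\CC$ is non-zero, since otherwise
$\theta$ would vanish on every affine open set. Choose
$\eta\in H^3(\oO_Y)$ with $\eta|_\Delta\neq0$, by pulling back from one
factor. Then $\theta\eta\in\Ext^6(\oO_\Delta,\oO_\Delta)$ has non-zero
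image in $H^3(\oO_\Delta)$. The trace map
$\Ext^6(\oO_\Delta,\oO_\Delta)\to H^6(\oO_Y)$ is bijective, being Serre
dual to $H^0(\oO_Y)\to\Hom(\oO_\Delta,\oO_\Delta)$. Hence
$\tr(\theta)\eta=\tr(\theta\eta)\neq0$.
\end{proof}

\subsection{The lower bound}
We view an object $\fF\in D^b\Coh(X\times X)$ as a family of objects
$\fF_p$ on the second factor, parametrized by the first. We call $\fF$
\textit{point-like} if it is the kernel of an autoequivalence $\Psi$. In
this case $\fF_p=\Psi(\oO_p)$, and the complex on $Y$ with fibers
$\dR\Hom(\fF_q,\fF_p)$ is the same as for skyscraper sheaves, namely the
derived dual $\oO_\Delta^\vee\cong\oO_\Delta[-3]$.

\begin{prop}\label{prop:obs}
Let $R$ be a semi-Schur object, with distinct indecomposable summands
$R_i$. Suppose that there is a point-like $\fF$ such that:
\begin{enumerate}
\item $\fF$ is a direct summand of an iterated extension $\gG$ of
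objects $W\boxtimes R_i$, where each $W$ is a vector bundle whose
determinant is a power of $\oO_X(1)$;
\item $\varepsilon(\fF_o,R)>0$ for some point $o\in X$.
\end{enumerate}
Then for $n\gg0$, every critical chart at $[R^{\oplus n}]$ has relative
dimension at least $n^2-1$.
\end{prop}

\begin{proof}
Let $(\nN,y)$ be a critical chart at $E=R^{\oplus n}$, with
$G\subset\Aut(y)$ and $\nN=\{df=0\}\subset\uU$. Suppose that
$\dim\tau_y<n^2-1$. The conditions imposed on $n$ below do not depend on
the chart.

\textit{Step 1: a family which degenerates to $E$.}
Represent $\gG$ by a filtered complex with graded pieces as in (1). The
Rees construction gives a family $\gG^t$, $t\in\mathbb{A}^1$, with
$\gG^t\cong\gG$ for $t\neq0$ and $\gG^0=\bigoplus_iW_i\boxtimes R_i$.
Each $\det W_i$ is a power of $\oO_X(1)$. Put $w_i=\rank W_i$ and
$A=\bigoplus_iR_i^{\oplus w_i}$. For large $n$ we may write, compatibly
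with $G$,
\begin{align*}
E=(A\otimes V_1)\oplus(A\otimes V_2)\oplus A',\qquad\dim V_1=\dim V_2=3.
\end{align*}
Set $\Gamma=\SL(V_1)\times\SL(V_2)$ and $H=(\prod_i\GL_{w_i})^2$, so
that we have a homomorphism $H\times\Gamma\to G$. The group $\Gamma$
acts on the family
\begin{align*}
\eE^t_{p,q}=(\gG^t_p\otimes V_1)\oplus(\gG^t_q\otimes V_2)\oplus A',
\qquad(t,p,q)\in\mathbb{A}^1\times Y.
\end{align*}
Its members are iterated extensions of the $R_i$, so they are
semi-Schur. Let $N\to\mathbb{A}^1\times Y$ be the pull-back of the
chart. The family $\eE^0$ is the twist of $E$ by a principal $H$-bundle
on $Y$. It therefore lifts to $Y\times B\Gamma\to BG\to\nN$, which gives
a section $\sigma_0$ of $N^\Gamma$ over $\{0\}\times Y$.

\textit{Step 2: lifting the family.}
We have $G=\prod_i\GL_{m_i}$ with $m_i\ge n$, and we take $n\ge9$. By
Weyl's dimension formula, for $m\ge9$ the non-trivial irreducible
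representations of $\SL_m$ of dimension less than $m^2-1$ are $\CC^m$,
$\wedge^2\CC^m$, $\Sym^2\CC^m$ and their duals. An irreducible
representation of $G$ which is non-trivial on two of the groups
$\SL_{m_i}$ has dimension at least $n^2$. So each irreducible summand of
$\tau_y$ is a character, or a character times one of the listed
representations of a single factor. Under $H\times\Gamma$, the space
$\CC^{m_i}$ is the sum of $\CC^{w_i}\otimes V_1$, $\CC^{w_i}\otimes V_2$
and a trivial representation. Since $\wedge^2V_j\cong V_j^\vee$, we
conclude:
\begin{enumerate}
\item[(a)] every irreducible $\Gamma$-submodule of $\tau_y$ is one of
$\CC$, $V_j$, $\Sym^2V_j$, $V_1\otimes V_2$ or their duals;
\item[(b)] $\tau_y^\Gamma$ is a direct sum of characters of $H$.
\end{enumerate}
By (b), the relative tangent bundle of $N^\Gamma$ along $\sigma_0$ is a
sum of line bundles $\oO_X(k)\boxtimes\oO_X(l)$. These have no $H^1$,
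since $H^1(\oO_X(k))=0$ for all $k$, by Kodaira vanishing and our
assumption on $X$.

By~\cite[Theorem~1.3]{HR}, the Weil restriction of the algebraic space
$N^\Gamma$ along the proper flat morphism
$\mathbb{A}^1\times Y\to\mathbb{A}^1$ is algebraic and locally of finite
type. By the vanishing of $H^1$ it is smooth over $\mathbb{A}^1$ at
$\sigma_0$. So $\sigma_0$ deforms, in a connected family, to a section
$\sigma$ of $N^\Gamma$ over $\{t\}\times Y$ for some $t\neq0$. At every
point $z$ of $\sigma$, the $\Gamma$-module $\tau_z$ is isomorphic to
$\tau_y$.

\textit{Step 3: lifting the symmetries.}
Put $\psi=V_1\otimes V_2^\vee$, and let $z=\sigma(p,q)$. By (a) and
(\ref{five}), $\Lie\Aut(z)$ contains the $\Gamma$-isotypic components of
$\Hom(\eE^t_{p,q},\eE^t_{p,q})$ of the four types
\begin{align}\label{types}
\fsl(V_1),\quad\fsl(V_2),\quad\psi,\quad\psi^\vee.
\end{align}
Write $\gG=\fF\oplus\kK$. Let $\Gamma'$ and $\Gamma''$ be copies of
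$\Gamma$ which act only on the summands
\begin{align*}
(\fF_p\otimes V_1)\oplus(\fF_q\otimes V_2),\qquad
(\kK_p\otimes V_1)\oplus(\kK_q\otimes V_2)
\end{align*}
respectively, so that $\Gamma$ acts as the diagonal of
$\Gamma'\times\Gamma''$. Their Lie algebras map to the components of the
first two types in (\ref{types}). Hence both groups fix $\sigma$, and we
obtain a morphism
\begin{align*}
\rho\colon Y\times B\Gamma'\to\nN.
\end{align*}
If $p=q$, then $\Aut(z)$ contains the group $\SL_6$ acting on
$\fF_p\otimes(V_1\oplus V_2)$. Indeed $\fsl_6$ is generated by its two
off-diagonal blocks, which have the last two types in (\ref{types}).

We claim that the $\Gamma'$-module $\tau_z$ contains neither $\psi$ nor
$\psi^\vee$. Suppose that $\psi\boxtimes\psi''$ is an irreducible
$\Gamma'\times\Gamma''$-submodule. Then $\tau_z$ contains the irreducible
$\Gamma$-module whose highest weight is the sum of those of $\psi$ and
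$\psi''$. This module is non-trivial on both factors of $\Gamma$, and is
neither $V_1\otimes V_2$ nor its dual, contrary to (a). The case of
$\psi^\vee$ is symmetric.

\textit{Step 4: the Hessian complex.}
The derived critical locus of $f$ has truncation $\nN$. It is the
intersection of two Lagrangians in $T^\ast\uU$, hence $(-1)$-shifted
symplectic~\cite{Cal}, \cite{PTVV}. Let $\fg$ be its tangent complex,
shifted by $[-1]$ and restricted to $\nN$. With $\fh=\TT_\uU[-1]|_\nN$,
we have $\fg\cong\fg^\vee[-3]$ and a distinguished triangle
\begin{align}\label{tri}
\fh^\vee[-3]\stackrel{\beta}{\longrightarrow}\fg
\stackrel{\alpha}{\longrightarrow}\fh.
\end{align}
Here $\fh$ has Tor-amplitude $[0,1]$, so $\fg$ has Tor-amplitude
$[0,3]$. For a perfect complex $\vV$ on $\nN$, let
$\vV_\psi=(\rho^\ast\vV\otimes\psi^\vee)^{\Gamma'}$, a perfect complex
on $Y$. We show that
\begin{align}\label{gpsi}
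\fg_\psi\cong\oO_\Delta[-3].
\end{align}
At $z=\sigma(p,q)$, the groups $H^0(\fg|_z)$ and $H^1(\fg|_z)$ are
$\Lie\Aut(z)$ and $T_z\nN$. By (\ref{five}) and the claim in Step~3, the
multiplicity spaces of $\psi$ in them are $\Hom(\fF_q,\fF_p)$ and
$\Ext^1(\fF_q,\fF_p)$. For $\psi^\vee$, exchange $p$ and $q$. All of
these vanish for $p\neq q$. By the self-duality of $\fg$, the complex
$\fg_\psi$ is therefore acyclic outside $\Delta$.

So $(\fg_\psi)^\vee$ is locally a complex of vector bundles in degrees
$[-3,0]$, exact outside a subset of codimension three. By the acyclicity
lemma it is a sheaf in degree zero. This sheaf is the multiplicity of
$\psi^\vee$ in the top cohomology sheaf $\hH^1$ of the pulled back
cotangent complex of the derived critical locus. Such a top cohomology
sheaf is the same for a derived stack and for its truncation. By the
claim in Step~3, its $\psi^\vee$-part is also unchanged on passing from
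$\nN$ to $\mM$. We may therefore compute it on $\fM$, where it is
$\hH^0$ of the dual of the complex with fibers $\dR\Hom(\fF_q,\fF_p)$.
This is $\oO_\Delta$, which proves (\ref{gpsi}).

\textit{Step 5: the contradiction.}
Using (\ref{kappa}), form the composition
\begin{align*}
\theta\colon\fg_\psi\stackrel{\alpha}{\longrightarrow}\fh_\psi
\stackrel{\kappa}{\longrightarrow}(\fh^\vee)_\psi
\stackrel{\beta[3]}{\longrightarrow}\fg_\psi[3].
\end{align*}
Since $\alpha\circ\beta=0$, cyclicity of the trace gives
$\tr(\theta)=0$ in $H^3(\oO_Y)$.

Now consider the fiber at $(o,o)$, and let $z=\sigma(o,o)$. We have
\begin{align*}
\varepsilon(\fF_o,\eE^t_{o,o})
=n\,\varepsilon(\fF_o,R)+6\,\varepsilon(\fF_o,\gG_o)-6\,\varepsilon(\fF_o,A),
\end{align*}
which is positive for large $n$. By Lemma~\ref{lem:index}, $\kappa$ is a
non-zero multiple of the trace form on $\fsl_6\subset H^0(\fh|_z)$. It
pairs the two off-diagonal blocks perfectly, so $\kappa$ is non-zero on
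the $\psi$-part of $H^0(\fh|_z)$. By (\ref{tri}), the maps $\alpha$ and
$\beta[3]$ are bijective on $H^0$ of every fiber. Hence $\theta$ is
non-zero at $(o,o)$. By (\ref{gpsi}) and Lemma~\ref{lem:trace} we get
$\tr(\theta)\neq0$, a contradiction.
\end{proof}

\section{Optimality of the relative dimension}

In this section we construct objects satisfying the hypotheses of
Proposition~\ref{prop:obs}. Four general sections $s_0,\dots,s_3$ of
$\oO_X(1)$ define a finite flat morphism $\pi\colon X\to\PP^3$. The
surface $D=\{s_0=0\}$ and the curve $C=\{s_0=s_1=0\}$ are smooth and
connected. We fix a point $x\in C$. A vector bundle on $X$ will be called
\textit{homogeneous} if it is the pull-back of a $\GL_4$-equivariant
vector bundle on $\PP^3$. Its determinant is then a power of $\oO_X(1)$.

\subsection{Point-like vector bundles}

\begin{lem}\label{lem:point}
There is a point-like vector bundle on $X\times X$.
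\end{lem}

\begin{proof}
Line bundles on $X$ are spherical, so the twists $\ST_{\oO_X(k)}$ are
autoequivalences~\cite{ST}. Let $\fF$ be a point-like sheaf, flat over
the first factor. For $m\gg0$ the evaluation map
\begin{align*}
\mathrm{pr}_{1\ast}(\fF(0,m))\boxtimes\oO_X(-m)\to\fF
\end{align*}
is a surjection from a vector bundle, and the higher direct images of
$\fF(0,m)$ vanish. The kernel is again flat over the first factor, and
it represents the composition of the given autoequivalence with
$\ST_{\oO_X(-m)}[-1]$. Start with $\oO_\Delta$ and repeat this three
times. The fibers are then third syzygies on a smooth 3-fold, so they
are locally free.
\end{proof}

\begin{lem}\label{lem:box}
Every vector bundle $\fF$ on $X\times X$ is a direct summand of an
iterated extension of bundles $W\boxtimes A$ with $W$ and $A$
homogeneous.
\end{lem}

\begin{proof}
Let $\bB$ be the class of these iterated extensions. It is closed under
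extensions and tensor products. The dual of the evaluation map of
$\oO_{\PP^3}(m)$ gives a subbundle $\oO_X\subset J$, where $J$ is a sum
of copies of $\oO_X(m)$ and $J/\oO_X$ is homogeneous. So
$\jJ=J\boxtimes J$ is a sum of copies of $\oO(m,m)$, and it contains
$\oO$ with $\jJ/\oO\in\bB$.

Resolve $\fF$ by sums of line bundles $\oO(k,k)$ and keep the terms in
degrees $[-6,0]$. Since $\Ext^7$ vanishes on $X\times X$, the resulting
complex has $\fF$ as a direct summand in the derived category. Let
$l\ge0$ be minimal such that $\fF$ is a direct summand of a complex $P$
in degrees $[-l,0]$ with terms in $\bB$. We must show that $l=0$.

Suppose that $l>0$. Put $I=P^{-l}\otimes\jJ$, and take $m$ so large that
$\Ext^l(\fF,I)=0$. Using the inclusion $P^{-l}\subset I$, and the zero
differential on $I$, form
\begin{align*}
\widetilde P=\left(P^{-l}\to P^{-l+1}\oplus I\to P^{-l+2}\to\cdots\right).
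\end{align*}
There is a distinguished triangle $\widetilde P\to P\to I[l]$. So the
split injection $\fF\to P$ lifts to $\widetilde P$, and the lift is again
split. The first differential of $\widetilde P$ is injective. Its
cokernel is an extension of $P^{-l}\otimes(\jJ/\oO)$ by $P^{-l+1}$, and
so lies in $\bB$. This contradicts the minimality of $l$.
\end{proof}

\subsection{Four objects with one morphism}
Put $\Sigma=H^0(\oO_X(1))$, and let $M$ be the kernel of
$\Sigma\otimes\oO_X\to\oO_X(1)$. By our choice of $\oO_X(1)$, the bundle
$M(1)$ has no higher cohomology. We define $R=R_0\oplus R_1\oplus
R_2\oplus R_3$ by
\begin{align*}
R_0&=\oO_X,\qquad R_1=\left(\Sigma\otimes\oO_X\to\oO_X(1)\right),\\
R_2&=\left(H^0(M(1))\otimes\oO_X\to\Sigma\otimes\oO_X(1)\to\oO_X(2)\right),
\qquad R_3=\oO_x,
\end{align*}
where the last term of each complex is in degree zero. Thus
$R_1\cong M[1]$, and $R_2$ is quasi-isomorphic to a complex of vector
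bundles in degrees $-2$ and $-1$.

\begin{lem}\label{lem:onehom}
The object $R$ is semi-Schur and $\Hom(R_i,R_i)=\CC$ for all $i$. For
$i\neq j$ we have $\Hom(R_i,R_j)=0$, except that $\Hom(R_0,R_3)=\CC$.
\end{lem}

\begin{proof}
Write $\ST_k=\ST_{\oO_X(k)}$. Then $R_1=\ST_0(\oO_X(1))$ and
$R_2=\ST_0\ST_1(\oO_X(2))$, so $R_0,R_1,R_2$ are spherical. We have
$\ST_k^{-1}(\oO_X(k))=\oO_X(k)[2]$ and $\ST_1(\oO_X(2))=M(1)[1]$. Hence
\begin{align*}
&\dR\Hom(R_0,R_1)\cong\dR\Hom(R_1,R_2)\cong\Sigma[-2],\\
&\dR\Hom(R_0,R_2)\cong H^0(M(1))[-1].
\end{align*}
Also $\dR\Hom(R_0,R_3)=\CC$, while $\dR\Hom(R_i,R_3)$ lies in degrees $1$
and $2$ for $i=1,2$. Serre duality gives the remaining cases.
\end{proof}

Let $\sS$ be the class of direct summands of iterated extensions of
$R_0,\dots,R_3$. It is closed under extensions, as one sees by adding
complementary summands to the outer terms of a triangle.

\begin{lem}\label{lem:flag}
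The sheaves $\oO_X(k)$, $\oO_D(k)$ and $\oO_C(k)$ lie in $\sS$ for all
$k\ge2$.
\end{lem}

\begin{proof}
Let $O=\oO_X\oplus\oO_X(1)\oplus\oO_X(2)$ and $\Lambda=\End(O)$. The
algebra $\Lambda$ is triangular, so it has finite global dimension. The
functor $\Hom(O,-)$ identifies the bounded homotopy category of sums of
summands of $O$ with $D^b(\mathrm{mod}\,\Lambda)$. We thus get an exact
functor $D^b(\mathrm{mod}\,\Lambda)\to D^b\Coh(X)$. Applying
$\Hom(O,-)$ termwise to $R_0,R_1,R_2$ gives resolutions of the three
simple modules. So the image of every module lies in $\sS$. The Koszul
complexes
\begin{align*}
\oO_X\to\oO_X(1),\qquad\oO_X\to\oO_X(1)^{\oplus2}\to\oO_X(2)
\end{align*}
correspond to modules, by left exactness of $\Hom(O,-)$. Hence
$\oO_D(1)$ and $\oO_C(2)$ lie in $\sS$.

For $j\ge1$, the sections $s_2^j,s_3^j$ give an exact sequence
\begin{align*}
0\to\oO_C(-j)\to\oO_C^{\oplus2}\to\oO_C(j)\to0.
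\end{align*}
It splits on the affine curve $C\setminus\{x\}$. Allowing a pole of large
order $m$ at $x$, we obtain an injection
\begin{align*}
\oO_C^{\oplus2}\to\oO_C(j)\oplus\left(\oO_C(-j)\otimes\oO_C(m\cdot x)\right)
\end{align*}
whose cokernel is an iterated extension of $\oO_x$. Twisting by
$\oO_X(2)$ shows that $\oO_C(j+2)\in\sS$. Finally $\oO_D(k)$ is an
extension of $\oO_C(k)$ by $\oO_D(k-1)$, and $\oO_X(k)$ is an extension
of $\oO_D(k)$ by $\oO_X(k-1)$. We conclude by induction on $k$, starting
from $\oO_D(1)$ and $\oO_X$.
\end{proof}

\begin{lem}\label{lem:homog}
If $A$ is a homogeneous bundle, then $A(k)\in\sS$ for $k\gg0$.
\end{lem}

\begin{proof}
Write $A=\pi^\ast\overline A$. Take a complete flag
$\PP^0\subset\PP^1\subset\PP^2\subset\PP^3$ with $C=\pi^{-1}(\PP^1)$ and
$D=\pi^{-1}(\PP^2)$, and let $B\subset\GL_4$ be its stabilizer. By
flatness of $\pi$ and Lemma~\ref{lem:flag}, it is enough to filter
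$\overline A$ with quotients of the form $\oO_{\PP^d}(j)$, $d\ge1$.

Let $Q$ be a $B$-equivariant coherent sheaf with support $\PP^d$,
$d\ge1$. The torsion of the $\oO_{\PP^d}$-module
$\hH om(\oO_{\PP^d},Q)\subset Q$ is supported on $\PP^{d-1}$. By the
Artin-Rees lemma, the product of this module with a high power of the
ideal of $\PP^{d-1}$ is non-zero and torsion free. A $B$-eigenvector
among the sections of a twist of it generates a $B$-stable subsheaf
$\oO_{\PP^d}(j)\subset Q$.

Applying this repeatedly, we find subsheaves
$A_3\subset A_2\subset\overline A$ such that $A_3$ is filtered by line
bundles on $\PP^3$, $A_2/A_3$ is filtered by line bundles on $\PP^2$, and
$\overline A/A_2$ is supported on $\PP^1$. The sheaf $A_2$ has
homological dimension at most one. So $\overline A/A_2$ has homological
dimension at most two, and has no zero dimensional subsheaf. Filter it
by the annihilators of the powers of the ideal of $\PP^1$. The quotients
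are torsion free on $\PP^1$, hence are sums of line bundles.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Take a point-like vector bundle $\fF$ by Lemma~\ref{lem:point}. By
Lemma~\ref{lem:box} it is a summand of an iterated extension of finitely
many bundles $W_j\boxtimes A_j$ with homogeneous factors. Fix $o\in X$.

(1) Let $R$ be as in the previous subsection, and replace $\fF$ by the
point-like bundle $\fF(0,k)$ with $k\gg0$. By Lemma~\ref{lem:homog},
condition (1) of Proposition~\ref{prop:obs} holds. Put $F=\fF_o$. By
Serre vanishing and Serre duality,
\begin{align*}
&\varepsilon(F,R_0)=-h^0(F),&&\varepsilon(F,R_1)=h^0(M^\vee\otimes F),\\
&\varepsilon(F,R_2)\ge0,&&\varepsilon(F,R_3)=-\rank F.
\end{align*}
Since $\rank M\ge2$, the sum is positive for $k\gg0$. So condition (2)
holds too, and we obtain the bound $n^2-1$.

By Lemma~\ref{lem:onehom}, for $E=R^{\oplus n}$ we have $G=\GL_n^4$, and
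$\Hom(E,E)/\Lie G$ is an irreducible $G$-module of dimension $n^2$. For a
minimal chart, (\ref{five}) shows that $\tau_y$ is a quotient of this
module. So its dimension is $0$ or $n^2$, and the first case has just
been excluded for critical charts.

(2) Take $R=\fF_o^{\oplus m}\oplus\bigoplus_jA_j$. Condition (1) of
Proposition~\ref{prop:obs} is clear. We have
$\varepsilon(\fF_o,\fF_o)=\varepsilon(\oO_o,\oO_o)=4$, so condition (2)
holds for $m\gg0$. \qed

\section{Non-existence of local quotient presentations}

\subsection{Two exact triangles}
Let $C\subset X$ be a smooth connected curve, and let $D_1,D_2$ be
disjoint, non-empty, reduced and linearly equivalent divisors on $C$. In
this section we put
\begin{align*}
A=\oO_C(-D_1),\quad A'=\oO_C,\quad P=\oO_{D_1},\quad Q=\oO_{D_2}[-1],
\end{align*}
and $R=A\oplus A'\oplus P\oplus Q$. Since $A\cong\oO_C(-D_2)$, there are
distinguished triangles
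\begin{align}\label{two}
A\to A'\to P,\qquad Q\to A\to A'.
\end{align}
For a line bundle $L$ on $C$ and a point $c\in C$, the numbers
$\ext_X^i(L,\oO_c)$ are $1,2,1,0$ for $i=0,1,2,3$, and the numbers
$\ext^i_X(\oO_c,L)$ are $0,1,2,1$. Hence $R$ is semi-Schur, and
$\varepsilon(\oO_c,L)=\varepsilon(\oO_c[-1],L)=2$. Together with
$\varepsilon(\oO_c,\oO_c)=4$, this gives
\begin{align}\label{pos}
\varepsilon(P,R)=\varepsilon(Q,R)=8\deg D_1>0.
\end{align}

\subsection{Proof of Theorem~\ref{thm:quot}}
Let $(\nN,y)$ be a chart at $E=R^{\oplus n}$ of relative dimension less
than $n^2$. After conjugation in $\Aut(E)$, the group $\Aut(y)$ contains
the four copies of $\SL_n$ acting on $A^{\oplus n}$, $A'^{\oplus n}$,
$P^{\oplus n}$ and $Q^{\oplus n}$. For a perfect complex $\vV$ on $\nN$,
let $i_A,i_{A'},i_P,i_Q$ be the indices of $\vV|_y$ for these four
groups. We claim that
\begin{align}\label{zero}
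i_P+i_Q=0.
\end{align}

The first triangle of (\ref{two}) gives a family $\gG^t$ over
$\mathbb{A}^1$ with $\gG^0=A\oplus P$ and $\gG^t\cong A'$ for $t\neq0$.
Let $V_1,V_2$ have dimension $n$. The group
$\Gamma=\SL(V_1)\times\SL(V_2)$ acts on the family
\begin{align*}
(\gG^t\otimes V_1)\oplus(A'\otimes V_2)\oplus Q^{\oplus n},
\end{align*}
whose fiber at $t=0$ is $E$. By Subsection~\ref{subsec:stab}, the fixed
locus $N^\Gamma$ is smooth over $\mathbb{A}^1$. So the connected
component of $y$ contains a point $z$ over some $t\neq0$, and $\vV|_y$
and $\vV|_z$ have the same class in the representation ring of $\Gamma$.

The point $z$ lies over $(A'\otimes(V_1\oplus V_2))\oplus Q^{\oplus n}$.
The off-diagonal blocks of $\fsl(V_1\oplus V_2)$ are irreducible
$\Gamma$-modules of dimension $n^2>\dim\tau_z$. By (\ref{five}) they lie
in $\Lie\Aut(z)$, so $\Aut(z)$ contains $\SL(V_1\oplus V_2)$. The two
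factors of $\Gamma$ are conjugate in this group, and therefore have the
same index on $\vV|_z$.

At $y$, the index of the second factor is $i_{A'}$. The first factor is
the diagonal in the two copies of $\SL_n$ attached to $A$ and $P$. Their
Lie algebras are orthogonal for any invariant form, so its index is
$i_A+i_P$. Thus $i_A+i_P=i_{A'}$. The second triangle of (\ref{two})
gives $i_Q+i_{A'}=i_A$ in the same way, and (\ref{zero}) follows.

If $\nN$ is the quotient of an algebraic space by a linear algebraic
group, a faithful representation of the group gives a vector bundle
$\vV$ such that $\Aut(y)$ acts faithfully on $\vV|_y$. Then $i_P,i_Q>0$.
If $\nN$ is closed in a smooth algebraic stack $\uU$, then $i_P,i_Q>0$
for $\vV=\TT_\uU|_\nN$, by Lemma~\ref{lem:index} and (\ref{pos}). Both
cases contradict (\ref{zero}). \qed

\end{document}
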